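\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathfrak{S}}
\newcommand{\Ms}{\mathcal{M}_{sym}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Operator models for meromorphic functions of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every symmetric meromorphic function on $\C\setminus\R$ has a minimal realization on a Krein space whose resolvent set is the domain of holomorphy. This removes the hypothesis of bounded type from a theorem of Emmel. The singular values of the Cayley transform of our model reproduce the Nevanlinna characteristic $T(r)$ up to an error $O(\log T(r))$, and this order of error is optimal. As a consequence, we characterize the functions realized by compact and by Schatten class perturbations of fundamentally reducible relations. Minimal realizations are also constructed for operator functions on arbitrary symmetric open sets.
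\end{abstract}

\section{Introduction}
The growth of a meromorphic function is measured by the characteristic that R.~Nevanlinna introduced in 1925 (see \cite{Hayman}). Functions with bounded characteristic are said to be of bounded type. They occupy only the bottom of the scale: already $e^\zeta$ is not of bounded type in the upper half-plane $\C^+$.

Our main result, Theorem \ref{Main}, provides operator models for the whole scale and shows that the characteristic can be read off from the model. Let $f$ be \emph{any} meromorphic function on $\C\setminus\R$ with $f(\overline\zeta)=\overline{f(\zeta)}$, let $\Omega(f)\subset\C$ be its domain of holomorphy, and fix $\zeta_0\in\Omega(f)\cap\C^+$. We construct a Krein space $\K$, a self-adjoint relation $A$ and a vector $v$ such that $\varrho(A)=\Omega(f)$ and
\begin{gather*}
f(\zeta)=\overline{f(\zeta_0)}+(\zeta-\overline{\zeta_0})\left[\left(I+(\zeta-\zeta_0)(A-\zeta)^{-1}\right)v,v\right],\qquad \zeta\in\Omega(f),\\
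\overline{\mathrm{span}}\left\{\left(I+(\zeta-\zeta_0)(A-\zeta)^{-1}\right)v:\zeta\in\Omega(f)\right\}=\K .
\end{gather*}
Let $s_n(U)$ be the singular values of the Cayley transform $U$ of $A$, and let $T(r)$ be the characteristic of $f|_{\C^+}$, transferred to the unit disc. For a suitable fundamental symmetry our model satisfies
\begin{equation}\label{Intro}
T(r)-C\le\sum_{n\ge1}\log^+\bigl(r\,s_n(U)\bigr)\le T(r)+\log(1+T(r))+C,\qquad 0<r<1 .
\end{equation}
The first inequality holds for every realization of $f$.

On Hilbert spaces, models of this kind describe exactly the Herglotz-Nevanlinna functions. Indefinite models were found for generalized Nevanlinna functions by Krein and Langer \cite{KL} and for definitizable functions by Jonas \cite{Jonas}. For functions of bounded type, Emmel and Luger \cite{EL} obtained realizations which need not be minimal. The work closest to ours is that of Emmel \cite[Theorem 3.1 and Section 5]{Emmel}. He proved that every $f$ of bounded type has a minimal realization with $\varrho(A)=\Omega(f)$. His relations are, in the resolvent sense, rank one perturbations of fundamentally reducible ones, that is, of relations which split along a fundamental decomposition. He also proved a converse for partially fundamentally reducible relations.

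Without growth conditions there are the theorems of Azizov \cite{Azizov} and of Dijksma, Langer and de Snoo \cite{DLS}; see also \cite{ACS}. These are local: they need regularity up to the boundary, so that in general the domain has to be shrunk. For realizations without self-adjointness, global results go back to Mityagin \cite{Mityagin}, and recent ones include \cite{AMS,AMTS}. In particular, Augat, Martin and Shamovich \cite{AMS} showed that a germ extends meromorphically to $\C$ if and only if it is realized by a compact operator.

Our construction has three steps. We first build a Hilbert space of meromorphic functions on the disc, whose norm charges the circles on which $T$ takes integer values. A determinant estimate of Szeg\H{o} type controls the singular values of the backward shift on this space. Next we extend the backward shift to an invertible operator and double the space, which gives a non-minimal realization. Finally we pass to a minimal one by a procedure that increases neither the resolvent nor the sum in \eqref{Intro}.

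Three further results complete the picture. First, it is natural to ask whether \eqref{Intro} holds with a bounded error, as in Nevanlinna's first main theorem. It does not. The coefficient of the logarithm can be lowered to any number above $1/2$, but there is a function for which no realization achieves a coefficient below $1/16$ (Theorem \ref{Sharp}). Thus the order of the error is optimal. We do not determine the best coefficient.

Second, \eqref{Intro} describes the structure of $A$ (Theorem \ref{Schatten}). Compact perturbations of fundamentally reducible relations realize exactly the meromorphic functions. Perturbations of Schatten class $\Sp_p$, $1<p<\infty$, realize exactly those with
\[
\int_0^1(1-r)^{p-2}\,T(r)\dd r<\infty ,
\]
and trace class perturbations realize exactly those of bounded type. In the last case the construction in \cite{Emmel} gives rank one, which ours does not.

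Third, minimal realizations on the full domain exist for all symmetric holomorphic operator functions on arbitrary symmetric open sets (Theorem \ref{General}).

Section 2 collects the background. Section 3 proves the main theorem, up to a proposition which is established in Section 4. Section 5 treats Schatten classes, and Section 6 contains examples, including the one that proves optimality.

Several of our tools are borrowed. The use of difference quotients as resolvents goes back to de Branges and is central in \cite{Emmel}. The passage to the Krein space induced by a Gram operator rests on a classical lemma of M.~G.~Krein and is used in \cite{DLS}; the version based on L\"owner's theorem appears in \cite{ACS}. We apply it to all exterior powers. The quantity $\sum_n\log^+s_n$ is the \emph{total logarithmic size} of O.~Nevanlinna \cite{ON}, who used it to study the growth of resolvents. The first inequality in \eqref{Intro} belongs to that circle of ideas. Our main contribution is the second inequality and its sharpness.

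\section{Preliminaries}
\subsection{Krein spaces and realizations}
A fundamental symmetry $J$ turns a Krein space $(\K,[\cdot,\cdot])$ into a Hilbert space with inner product $\langle x,y\rangle=[Jx,y]$. Norms, singular values and the adjoint $X^*$ refer to this inner product. The Krein space adjoint is $X^+=JX^*J$, and $X\in\mathscr L(\K)$ is \emph{unitary in $\K$} if $X^+=X^{-1}$. The \emph{double} of a Hilbert space $\mathcal H$ is the Krein space $\mathcal H\oplus\mathcal H$ with $J(x,y)=(y,x)$. On the double we have $(X\oplus Y)^+=Y^*\oplus X^*$.

Let $\Omega\subset\C$ be non-empty, open and symmetric with respect to $\R$, and let $\mathcal E$ be a Hilbert space. A function $Q:\Omega\to\mathscr L(\mathcal E)$ is \emph{symmetric} if $Q(\overline\zeta)=Q(\zeta)^*$. A base point $\zeta_0\in\Omega\cap\C^+$ is fixed throughout.

\begin{definition}
A realization $(\K,A,v)$ of a symmetric holomorphic function $Q$ consists of a Krein space $\K$, a self-adjoint relation $A$ in $\K$ with $\zeta_0\in\varrho(A)$, and $v\in\mathscr L(\mathcal E,\K)$, such that
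\begin{equation}\label{Real}
Q(\zeta)=Q(\zeta_0)^*+(\zeta-\overline{\zeta_0})\,v^+\phi(\zeta),\qquad \phi(\zeta):=\left(I+(\zeta-\zeta_0)(A-\zeta)^{-1}\right)v,
\end{equation}
for $\zeta\in\Omega\cap\varrho(A)$. It is minimal if the ranges of the $\phi(\zeta)$, $\zeta\in\varrho(A)$, span a dense subspace.
\end{definition}

For scalar functions we regard $v$ as a vector. The resolvent identity gives
\begin{equation}\label{Defect}
\phi(\zeta)-\phi(w)=(\zeta-w)(A-\zeta)^{-1}\phi(w),\qquad \phi(w)^+\phi(\zeta)=\frac{Q(\zeta)-Q(\overline w)}{\zeta-\overline w}.
\end{equation}
Suppose that operators $R_w\in\mathscr L(\K)$, $w\in\Omega$, satisfy
\begin{equation}\label{Pseudo}
R_\zeta-R_w=(\zeta-w)R_\zeta R_w,\qquad R_w^+=R_{\overline w}.
\end{equation}
Then $A=\{(R_wx,x+wR_wx):x\in\K\}$ is independent of $w$ and self-adjoint, with $\Omega\subset\varrho(A)$ and $(A-w)^{-1}=R_w$.

We pass to the unit disc $\D$ by means of
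\[
z=\frac{\zeta-\zeta_0}{\zeta-\overline{\zeta_0}},\qquad U=I+(\zeta_0-\overline{\zeta_0})(A-\zeta_0)^{-1}.
\]
The Cayley transform $A\mapsto U$ is a bijection between self-adjoint relations with $\zeta_0\in\varrho(A)$ and unitary operators in $\K$. We have $I-zU=(1-z)\left(I-(\zeta-\zeta_0)(A-\zeta_0)^{-1}\right)$. Hence $\zeta\ne\overline{\zeta_0}$ lies in $\varrho(A)$ if and only if $I-zU$ is invertible, and then
\begin{equation}\label{Cayley}
I+(\zeta-\zeta_0)(A-\zeta)^{-1}=(1-z)(I-zU)^{-1}.
\end{equation}
For a scalar function $f$ put $F(z)=f(\zeta)$ and $\gamma=(2\im\zeta_0)^{1/2}v$. Then \eqref{Real} becomes
\begin{equation}\label{Disc}
F(z)=\overline{F(0)}+\ii\,[(I-zU)^{-1}\gamma,\gamma].
\end{equation}
If \eqref{Disc} holds at $z=0$, its right-hand side is conjugated under $z\mapsto1/\overline z$, because $(I-zU)^{-1}+(I-z^{-1}U^{-1})^{-1}=I$. It is therefore enough to verify \eqref{Disc} inside $\D$.

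\subsection{The Nevanlinna characteristic}
Let $\Ms$ be the class of symmetric meromorphic functions on $\C\setminus\R$. For $f\in\Ms$, let $\Omega(f)$ be the set of all points of $\C$ to a neighbourhood of which $f$ extends holomorphically. This set is called $U_{ext}(f)$ in \cite{Emmel}.

Let $\sigma_r$ be normalized arc length on $|z|=r$, and let $\alpha$ be area measure. For $F$ meromorphic in $\D$ with $F(0)\neq\infty$ and with poles $a_k$, repeated according to multiplicity, put
\[
N(r,F)=\sum_k\log^+\frac r{|a_k|},\qquad T(r,F)=N(r,F)+\int\log\sqrt{1+|F|^2}\dd\sigma_r .
\]
This differs from the classical characteristic, defined with $\log^+|F|$, by at most $\frac12\log2$. Write $F=h_1/h_0$, where $h_0,h_1$ are holomorphic without common zeros and $h_0(0)=1$. By Jensen's formula,
\begin{equation}\label{Chi}
T(r,F)=\int\chi\dd\sigma_r,\qquad \chi:=\tfrac12\log\left(|h_0|^2+|h_1|^2\right).
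\end{equation}
The function $\chi$ is real-analytic and subharmonic, with $\Delta\chi=2|F'|^2/(1+|F|^2)^2$. So $T(\cdot,F)$ is continuous, non-negative and non-decreasing on $[0,1)$. It is bounded exactly when $F$ is of bounded type. If $F(0)=0$, Cartan's identity \cite[Chapter 1]{Hayman} states that
\begin{equation}\label{Cartan}
N(r,F)+\int\log^+|F|\dd\sigma_r=\int_\T N\Bigl(r,\frac1{F-a}\Bigr)\dd\sigma_1(a).
\end{equation}
For $f\in\Ms$ we write $T(r)=T(r,F)$, where $F(z)=f(\zeta)$ as above.

\subsection{Singular values}
For a bounded operator $X$ between Hilbert spaces let $s_n(X)=\inf\{\|X-R\|:\operatorname{rank}R<n\}$, and put
\[
\Phi(r,X)=\sum_{n\ge1}\log^+\bigl(r\,s_n(X)\bigr)\in[0,\infty],\qquad 0<r\le1 .
\]
We write $\Lambda^nX$ for the $n$-th exterior power. The number $\|x_1\wedge\dots\wedge x_n\|^2$ is the Gram determinant of $x_1,\dots,x_n$. The following facts are standard (cf.\ \cite[Chapter II]{GK}). The first two reduce to linear algebra on approximating $|X|$ in norm by positive operators with finite spectrum.
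\begin{itemize}
\item[(S1)] $\|\Lambda^nX\|=s_1(X)\cdots s_n(X)$, and this is the supremum of $\|Xx_1\wedge\dots\wedge Xx_n\|$ subject to $\|x_1\wedge\dots\wedge x_n\|\le1$. Hence $\Phi(r,X)=\sup_{n\ge0}\log(r^n\|\Lambda^nX\|)$.
\item[(S2)] $\Phi(r,X^*)=\Phi(r,X)$ and $\Phi(r,X\oplus Y)=\Phi(r,X)+\Phi(r,Y)$.
\item[(S3)] If $\mathcal N$ is a closed subspace of codimension at most one, then $s_{n+1}(X)\le s_n(X|_{\mathcal N})\le s_n(X)$. Hence $\Phi(r,X|_{\mathcal N})\le\Phi(r,X)\le\Phi(r,X|_{\mathcal N})+\log^+\|X\|$.
\item[(S4)] If $X$ acts in one space and $\Phi(r,X)<\infty$, then $(I-zX)^{-1}$ is meromorphic in $|z|<r$. Its poles $a_k$, repeated according to order, satisfy $\sum_k\log(r/|a_k|)\le\Phi(r,X)$.
\end{itemize}
In (S4) the essential norm of $X$ is at most $1/r$, so the analytic Fredholm theorem applies. The order of a pole $a$ is at most the algebraic multiplicity of the eigenvalue $1/a$, and eigenvalues satisfy Weyl's inequality $|\lambda_1\cdots\lambda_n|\le\|\Lambda^nX\|$.

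We also need the following well-known interpolation lemma.

\begin{lemma}\label{Loewner}
Let $H\ge0$ and $Y$ be bounded operators on a Hilbert space. If $\|Yx\|\le m\|x\|$ and $\|HYx\|\le m\|Hx\|$ for all $x$, then $\|H^{1/2}Yx\|\le m\|H^{1/2}x\|$ for all $x$.
\end{lemma}
\begin{proof}
We have $(Y^*HY)^2\le m^2Y^*H^2Y\le m^4H^2$. Since the square root is operator monotone, $Y^*HY\le m^2H$.
\end{proof}

\subsection{Difference quotients}
For a holomorphic, possibly vector-valued, function $g$ and a point $w$ of its domain, put $(D_wg)(\zeta)=(g(\zeta)-g(w))/(\zeta-w)$. Then $D_\zeta-D_w=(\zeta-w)D_\zeta D_w$. Suppose that the disc $|\zeta-w|\le\delta$ lies in the domain and that $|g|\le M$ on it. Then, on the whole domain,
\begin{equation}\label{Dw}
|D_wg|\le\frac{|g|+2M}{\delta}.
\end{equation}
This is clear outside the disc, and follows from the maximum principle inside it.

\section{Minimal realizations for meromorphic functions}
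We can now state the main theorem. Here and below, $O(1)$ is uniform in $0<r<1$.

\begin{theorem}\label{Main}
Let $f\in\Ms$.
\begin{itemize}
\item[(i)] For every realization of $f$ and every fundamental symmetry, $T(r)\le\Phi(r,U)+O(1)$.
\item[(ii)] Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\sum_{j\ge0}e^{-2\psi(j)}<\infty$. Then $f$ has a minimal realization with $\varrho(A)=\Omega(f)$ such that, for some fundamental symmetry,
\[
\Phi(r,U)\le T(r)+\psi(T(r))+O(1).
\]
\end{itemize}
\end{theorem}

One may take $\psi(t)=\theta\log(1+t)$ for any $\theta>1/2$. The construction starts from the following function space. Let $\D_F$ denote $\D$ with the poles of $F$ removed.

\begin{proposition}\label{Space}
There is a Hilbert space $\X$ of holomorphic functions on $\D_F$, with bounded point evaluations, such that:
\begin{itemize}
\item[(a)] $1,F\in\X$, and multiplication by $z$ is a contraction on $\X$.
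\item[(b)] $D_w$ is bounded on $\X$ for $w\in\D_F$. If $F$ extends holomorphically to a neighbourhood of $\xi\in\T$, then $\|D_w\|=O((1-|w|)^{-2})$ as $w\to\xi$.
\item[(c)] $\Phi(r,D_0|_{z\X})\le T(r)+\psi(T(r))+O(1)$, where $z\X=\{g\in\X:g(0)=0\}$.
\end{itemize}
\end{proposition}

The proof is postponed to Section 4. The next lemma shows that minimality can be achieved without loss in any of our estimates.

\begin{lemma}\label{Reduce}
Let $(\widetilde\K,\widetilde A,\widetilde v)$ be a realization of $Q:\Omega\to\mathscr L(\mathcal E)$ with $\Omega\subset\varrho(\widetilde A)$, and fix a fundamental symmetry of $\widetilde\K$. Then $Q$ has a realization $(\K,A,v)$ with $\Omega\subset\varrho(A)$ in which the ranges of the $\phi(\zeta)$, $\zeta\in\Omega$, span a dense subspace. For some fundamental symmetry of $\K$,
\[
\|(A-w)^{-1}\|\le\|(\widetilde A-w)^{-1}\|\quad(w\in\Omega),\qquad \Phi(r,U)\le\Phi(r,\widetilde U)\quad(0<r\le1).
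\]
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the closed span of the ranges of $\widetilde\phi(\zeta)$, $\zeta\in\Omega$. Let $H=H^*\in\mathscr L(\mathcal M)$ be defined by $\langle Hx,y\rangle=[x,y]$. Let $\K$ be the Hilbert space $\overline{\operatorname{ran}}\,H$, made into a Krein space by the fundamental symmetry $\operatorname{sgn}H$. The map $\pi=|H|^{1/2}:\mathcal M\to\K$ has dense range and preserves the indefinite inner products.

Consider the algebra of all $X\in\mathscr L(\widetilde\K)$ such that $X$ and $X^+$ leave $\mathcal M$ invariant. For such $X$ put $Y=X|_{\mathcal M}$ and $Z=X^+|_{\mathcal M}$. Then $HY=Z^*H$, and therefore
\[
(\Lambda^nH)(\Lambda^nY)=(\Lambda^nZ)^*(\Lambda^nH).
\]
Both $\|\Lambda^nY\|$ and $\|\Lambda^nZ\|$ are at most $\|\Lambda^nX\|=\|\Lambda^nX^+\|$. Lemma \ref{Loewner}, applied to $|\Lambda^nH|=\Lambda^n|H|$ and $\Lambda^nY$, gives
\[
\|(\Lambda^n\pi)(\Lambda^nY)x\|\le\|\Lambda^nX\|\,\|(\Lambda^n\pi)x\|,\qquad x\in\Lambda^n\mathcal M .
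\]
For $n=1$ this shows that there is a unique $\widehat X\in\mathscr L(\K)$ with $\widehat X\pi=\pi Y$. For general $n$ it shows that $\|\Lambda^n\widehat X\|\le\|\Lambda^nX\|$. The map $X\mapsto\widehat X$ is a unital homomorphism that preserves Krein space adjoints, as one checks on the range of $\pi$.

By \eqref{Defect} and continuity, the resolvents $(\widetilde A-w)^{-1}$, $w\in\Omega$, belong to our algebra. Their images satisfy \eqref{Pseudo}, so they are the resolvents of a self-adjoint relation $A$. Its Cayley transform $U$ is the image of $\widetilde U$. With $v=\pi\widetilde v$ we get $\phi=\pi\widetilde\phi$ on $\Omega$. This yields \eqref{Real} and the density. The estimates follow from the previous paragraph and (S1).
\end{proof}

Real points of $\Omega(f)$ are handled by a maximum principle argument.

\begin{lemma}\label{RealPoints}
Let $(\K,A,v)$ be a realization of $f\in\Ms$ such that $\Omega_0:=\Omega(f)\setminus\R$ is contained in $\varrho(A)$ and the vectors $\phi(\zeta)$, $\zeta\in\Omega_0$, span a dense subspace $\mathcal D$. Let $t\in\Omega(f)\cap\R$. If $\|(A-\zeta)^{-1}\|=O((\im\zeta)^{-m})$ as $\zeta\to t$ in $\C^+$, for some $m\in\mathbb N$, then $t\in\varrho(A)$.
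\end{lemma}
\begin{proof}
By \eqref{Defect}, $[(A-\zeta)^{-1}\phi(\lambda),\phi(\mu)]=(D_\lambda D_{\overline\mu}f)(\zeta)$. So for $x,y\in\mathcal D$ the function $g(\zeta)=[(A-\zeta)^{-1}x,y]$ extends holomorphically to $\Omega(f)$. Since $\|(A-\overline\zeta)^{-1}\|=\|(A-\zeta)^{-1}\|$, there is a disc $|\zeta-t|\le\delta$ in $\Omega(f)$ on which $|\im\zeta|^m|g(\zeta)|\le C\|x\|\|y\|$.

On the boundary of this disc, $|(\zeta-t)^2-\delta^2|=2\delta|\im\zeta|$. The maximum principle for $((\zeta-t)^2-\delta^2)^mg(\zeta)$ gives $|g(\zeta)|\le C'\|x\|\|y\|$ for $|\zeta-t|\le\delta/2$, with $C'$ independent of $x,y$. By density, the resolvent is bounded at the non-real points near $t$. Hence $t\in\varrho(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(i) Put $G=F-F(0)$, $x=U\gamma$ and $\ell=\ii[\,\cdot\,,\gamma]$. By \eqref{Disc}, $G(z)=z\,\ell((I-zU)^{-1}x)$ near $0$. For $a\in\T$ let $U_a=U+a^{-1}\ell(\cdot)x$. Then $(I-zU_a)(I-zU)^{-1}x=(1-G(z)/a)x$, and so
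\[
\frac a{a-G(z)}=1+\frac za\,\ell\bigl((I-zU_a)^{-1}x\bigr)
\]
near $0$. We may assume $\Phi(r,U)<\infty$. The operators $U_a$ and $U$ agree on $\ker\ell$, so (S3) and (S4) give
\[
N\Bigl(r,\frac1{G-a}\Bigr)\le\Phi(r,U_a)\le\Phi(r,U)+\log^+\bigl(\|U\|+\|\ell\|\|x\|\bigr).
\]
Now integrate over $a$, and use \eqref{Cartan} and $T(r,G)=T(r)+O(1)$.

(ii) Take $\X$ from Proposition \ref{Space}. On $\mathcal H=\X\oplus\ell^2$ define
\[
S(g,y)=\bigl(D_0g,\,(g(0),y_1,y_2,\dots)\bigr),\qquad W(g,y)=\bigl(zg+y_1,\,(y_2,y_3,\dots)\bigr).
\]
These operators are bounded and inverse to each other. Hence $\widetilde U=S\oplus W^*$ is unitary in the double $\widetilde\K$ of $\mathcal H$. On $z\X\oplus\ell^2$ the operator $S$ is the direct sum of $D_0|_{z\X}$ and an isometry. On $\{y_1=0\}$ the operator $W$ is a contraction. By (S2), (S3) and property (c),
\[
\Phi(r,\widetilde U)\le T(r)+\psi(T(r))+O(1).
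\]

Let $w\in\D_F$. The operator $S$ is block triangular, with $D_0$ and the shift on the diagonal, and $(I-wD_0)^{-1}=I+wD_w$. The operator $W$ is block triangular with contractions on the diagonal. So $I-wS$ and $I-\overline wW$ are invertible, and hence so is $I-w\widetilde U$. If $F$ extends holomorphically to a neighbourhood of $\xi\in\T$, the triangular forms and (b) give
\begin{equation}\label{Growth}
\|(I-w\widetilde U)^{-1}\|=O\bigl((1-|w|)^{-3}\bigr),\qquad w\to\xi .
\end{equation}

Let $b=(-\ii F,0)\in\mathcal H$, and define $c\in\mathcal H$ by $\langle(g,y),c\rangle=g(0)$. Since $W^kb=(-\ii z^kF,0)$, we find
\[
\langle(I-wS)^{-1}b,c\rangle=-\ii\,(F+wD_wF)(0)=-\ii F(w),\qquad \langle(I-\overline wW)^{-1}b,c\rangle=-\ii F(0).
\]
For $\widetilde\gamma=(b,c)\in\widetilde\K$ it follows that
\[
[(I-w\widetilde U)^{-1}\widetilde\gamma,\widetilde\gamma]=\langle(I-wS)^{-1}b,c\rangle+\langle(I-wW^*)^{-1}c,b\rangle=-\ii F(w)+\ii\overline{F(0)} .
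\]
This is \eqref{Disc}. We have thus obtained a realization of $f$ whose resolvent set contains $\Omega_0=\Omega(f)\setminus\R$.

Apply Lemma \ref{Reduce} on $\Omega_0$. The resulting realization $(\K,A,v)$ is minimal and satisfies the required bound for $\Phi(r,U)$. By \eqref{Cayley}, \eqref{Growth} and the resolvent estimate in Lemma \ref{Reduce}, Lemma \ref{RealPoints} applies at every real point of $\Omega(f)$. Hence $\Omega(f)\subset\varrho(A)$. The right-hand side of \eqref{Real} is holomorphic on $\varrho(A)$ and equals $f$ on the dense set $\Omega_0$. Therefore $\varrho(A)=\Omega(f)$, and \eqref{Real} holds on all of this set.
\end{proof}

\subsection{Operator functions on arbitrary open sets}
If no control of singular values is required, a weighted Bergman space can replace $\X$. This gives existence in full generality.

\begin{theorem}\label{General}
Let $\Omega\subset\C$ be any non-empty symmetric open set. Every symmetric holomorphic function $Q:\Omega\to\mathscr L(\mathcal E)$ has a minimal realization with $\Omega\subset\varrho(A)$. If $Q$ has no holomorphic extension to a larger open subset of $\C$, then $\varrho(A)=\Omega$.
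\end{theorem}
\begin{proof}
Let $\mathcal H$ be the Hilbert space of holomorphic functions $g:\Omega\to\mathcal E$ with
\[
\|g\|^2=\int_\Omega\frac{\|g(\zeta)\|^2\dd\alpha(\zeta)}{(1+\|Q(\zeta)\|^2)(1+|\zeta|^2)^2}<\infty .
\]
The weight is continuous, positive and integrable. So the evaluations $E_w:g\mapsto g(w)$ are bounded, locally uniformly in $w$, and by \eqref{Dw} each $D_w$, $w\in\Omega$, is bounded on $\mathcal H$. The map $B:\mathcal E\to\mathcal H$, $Be=Q(\cdot)e$, is bounded as well.

On the double of $\mathcal H$, the operators $D_w\oplus D_{\overline w}^*$ satisfy \eqref{Pseudo} and define a self-adjoint relation. Put $v=2^{-1/2}(D_{\zeta_0}B,\,E_{\overline{\zeta_0}}^*)$. The resolvent identity and $E_\zeta-E_w=(\zeta-w)E_wD_\zeta$ show that $\phi(\zeta)=2^{-1/2}(D_\zeta B,\,E_{\overline\zeta}^*)$. Consequently,
\[
v^+\phi(\zeta)=\tfrac12E_{\overline{\zeta_0}}D_\zeta B+\tfrac12\bigl(E_{\overline\zeta}D_{\zeta_0}B\bigr)^*=\frac{Q(\zeta)-Q(\zeta_0)^*}{\zeta-\overline{\zeta_0}} .
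\]
This is \eqref{Real}, and Lemma \ref{Reduce} makes the realization minimal. The last assertion holds because \eqref{Real} extends $Q$ to $\varrho(A)$.
\end{proof}

\section{The proof of Proposition \ref{Space}}
We keep the notation $F=h_1/h_0$ and $\chi$ from \eqref{Chi}.

\subsection{A determinant estimate}
For a finite positive measure $\nu$ on $\D$, let $\X_\nu$ be the space of meromorphic functions $g$ such that $gh_0$ is holomorphic in $\D$ and
\[
\|g\|^2=\int\frac{|g|^2}{1+|F|^2}\dd\nu:=\int|gh_0|^2e^{-2\chi}\dd\nu<\infty .
\]
The next lemma uses only one circle and the total mass of $\nu$. This will let us treat all radii with a single measure.

\begin{lemma}\label{Szego}
Suppose that $\nu\ge\omega\sigma_r$, where $\omega>0$ and $0<r<1$. Then for all $g_1,\dots,g_n\in\X_\nu$,
\[
r^n\|g_1\wedge\dots\wedge g_n\|\le\sqrt{\nu(\D)/\omega}\;e^{T(r)}\,\|zg_1\wedge\dots\wedge zg_n\| .
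\]
\end{lemma}
\begin{proof}
Let $Z$ be multiplication by $z/r$, and put $\kappa=\sqrt{\omega/\nu(\D)}\,e^{-T(r)}$.

\emph{1. The part of $\nu$ in $|z|\le r$.}
Let $\mathcal Y$ be the space of all $g$ for which $gh_0$ is holomorphic near $|z|\le r$, normed by the above integral taken over $|z|\le r$ only. On $\mathcal Y$ the operator $Z$ is an injective contraction. For a subspace $E\subset\mathcal Y$ with basis $e_1,\dots,e_n$ put
\[
d(E)=\frac{\|Ze_1\wedge\dots\wedge Ze_n\|_{\mathcal Y}}{\|e_1\wedge\dots\wedge e_n\|_{\mathcal Y}} .
\]
This does not depend on the basis. By extending an orthonormal basis and using $\|Z\|\le1$, we see that $d(E')\le d(E)$ whenever $E\subset E'$. We claim that $d(E)\ge\kappa$ for all $E$.

Since $\chi$ is real-analytic, there is a function $u$, holomorphic near $|z|\le r$, with $\re u=\chi$ on $|z|=r$. Put $k=e^u/h_0$. Then $|k(0)|=e^{T(r)}$ by \eqref{Chi}, and $|kh_0|e^{-\chi}=1$ on $|z|=r$. Let $E_n=\operatorname{span}\{k,Zk,\dots,Z^{n-1}k\}$. The union of the $E_n$ is dense in $\mathcal Y$, since $g/k$ is a uniform limit of polynomials on $|z|\le r$ for each $g\in\mathcal Y$. Splitting off either the last or the first factor of $k\wedge Zk\wedge\dots\wedge Z^nk$ gives
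\[
d(E_n)=\frac{\dist(Z^nk,E_n)}{\dist(k,ZE_n)} .
\]
The numerator is at least $\sqrt\omega$, because $\nu\ge\omega\sigma_r$ and the powers of $z/r$ are orthonormal in $L^2(\sigma_r)$. The denominator tends to $\dist(k,Z\mathcal Y)$. As $k-k(0)\in Z\mathcal Y$, this distance is at most $|k(0)|\,\|1\|_{\mathcal Y}\le e^{T(r)}\sqrt{\nu(\D)}$. So the non-increasing sequence $d(E_n)$ has limit at least $\kappa$. The claim follows for subspaces of the $E_n$ by monotonicity, and for all $E$ by density.

\emph{2. The part of $\nu$ in $|z|>r$.}
We may assume that $g_1,\dots,g_n$ are linearly independent. Let $P$ and $P'$ be the Gram matrices of $(g_i)$ and $(Zg_i)$ over $|z|\le r$, and let $O$ and $O'$ be those over $|z|>r$. Then $0<P'\le P$ and $0\le O\le O'$. Hence
\[
\frac{\det(P'+O')}{\det P'}\ge\det\bigl(I+O^{1/2}P'^{-1}O^{1/2}\bigr)\ge\det\bigl(I+O^{1/2}P^{-1}O^{1/2}\bigr)=\frac{\det(P+O)}{\det P}.
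\]
By the first step $\det P'\ge\kappa^2\det P$. Thus $\det(P'+O')\ge\kappa^2\det(P+O)$, which is the assertion.
\end{proof}

\subsection{The choice of the space}
\begin{proof}[Proof of Proposition \ref{Space}]
\emph{1. Unbounded characteristic.}
For each integer $j>T(0)$ choose $r_j\in(0,1)$ with $T(r_j)=j$. Put
\[
\nu=\alpha|_\D+\sum_{j>T(0)}e^{-2\psi(j-1)}\sigma_{r_j},\qquad \X=\X_\nu .
\]
The measure $\nu$ is finite, so (a) holds. Since $\nu\ge\alpha|_\D$, the norm controls $gh_0$ locally uniformly. Hence $\X$ is complete by Fatou's lemma, and point evaluations are locally uniformly bounded on $\D_F$.

For $w\in\D_F$ the function $h_0D_wg$ is holomorphic in $\D$. If $|g|\le M$ on a closed disc in $\D_F$ with centre $w$ and radius $\delta$, then \eqref{Dw} gives $\|D_wg\|\le(\|g\|+2M\|1\|)/\delta$. So $D_w$ is bounded. If $F$ is holomorphic near $\xi\in\T$, the mean value property gives $|g(z)|\le C\|g\|/(1-|z|)$ near $\xi$. Taking $\delta=(1-|w|)/2$, we obtain (b).

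Given $r$, let $j=\lfloor T(r)\rfloor+1$. Then $r<r_j$. Since $D_0(zg)=g$, Lemma \ref{Szego} and (S1) yield
\[
\Phi(r,D_0|_{z\X})\le\Phi(r_j,D_0|_{z\X})\le j+\psi(j-1)+\tfrac12\log\nu(\D).
\]
As $j-1\le T(r)$, this proves (c).

\emph{2. Bounded characteristic.}
Now $\chi$ has a least harmonic majorant $\re u$, with $u$ holomorphic in $\D$. By the Riesz decomposition theorem, $\int(1-|w|)\Delta\chi(w)\dd\alpha(w)<\infty$ and
\begin{equation}\label{Green}
\re u(z)-\chi(z)=\frac1{2\pi}\int_\D\log\Bigl|\frac{1-\overline wz}{z-w}\Bigr|\,\Delta\chi(w)\dd\alpha(w).
\end{equation}
Put $k=e^u/h_0$ and $\X=kH^2(\D)$, with $\|g\|=\|g/k\|_{H^2}$. The functions $1/k$ and $F/k$ are bounded and holomorphic, and multiplication by $z$ is an isometry. This gives (a) and (c). For $w\in\D_F$, the function $(g-g(w))/k$ lies in $H^2$ and vanishes at $w$. Hence $D_wg\in\X$, and
\[
\|D_wg\|\le\frac{\|g\|+|g(w)|\,\|1\|}{1-|w|},\qquad |g(w)|\le\frac{|k(w)|\,\|g\|}{\sqrt{1-|w|^2}} .
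\]

For (b) it remains to show that $|k|=(1+|F|^2)^{1/2}e^{\re u-\chi}$ is bounded near $\xi$. Choose $\delta$ such that $F$ is holomorphic on $|z-\xi|<3\delta$, and let $z\in\D$ with $|z-\xi|\le\delta$. On $|w-\xi|\le2\delta$ the density $\Delta\chi$ is bounded, so this part of the integral \eqref{Green} is bounded. On the remaining part the kernel is at most $(1-|w|)/\delta^2$, so that part is bounded too.
\end{proof}

\section{Model relations and Schatten classes}
A self-adjoint relation is \emph{fundamentally reducible} if it splits into a direct sum along a fundamental decomposition. Equivalently, $\zeta_0$ lies in its resolvent set and its Cayley transform commutes with a fundamental symmetry. We now measure how far a model has to be from such a relation. Let $\Sp_p$ be the Schatten class for $1\le p<\infty$, and let $\Sp_\infty$ be the class of compact operators.

\begin{definition}
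A self-adjoint relation $A$ with $\zeta_0\in\varrho(A)$ is $\Sp_p$-reducible if there is a fundamentally reducible self-adjoint relation $A_0$ with $(A-\zeta_0)^{-1}-(A_0-\zeta_0)^{-1}\in\Sp_p$.
\end{definition}

We say that a non-decreasing function $\Psi:(0,1)\to[0,\infty]$ satisfies condition $(G_p)$ if
\begin{itemize}
\item $\Psi$ is bounded, in the case $p=1$;
\item $\int_0^1(1-r)^{p-2}\Psi(r)\dd r<\infty$, in the case $1<p<\infty$;
\item $\Psi(r)<\infty$ for all $r<1$, in the case $p=\infty$.
\end{itemize}

\begin{lemma}\label{Polar}
The relation $A$ is $\Sp_p$-reducible if and only if $\Phi(\cdot,U)$ satisfies $(G_p)$ for some fundamental symmetry.
\end{lemma}
\begin{proof}
Put $\varepsilon_n=\log^+s_n(U)$. Then $\Phi(e^{-t},U)=\sum_n(\varepsilon_n-t)_+$, which vanishes for large $t$. For $1<p<\infty$,
\[
\int_0^\infty\Phi(e^{-t},U)\,t^{p-2}\dd t=\frac1{p(p-1)}\sum_n\varepsilon_n^p .
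\]
Thus $(G_p)$ means $(\varepsilon_n)\in\ell^p$ for $1\le p<\infty$, and $\varepsilon_n\to0$ for $p=\infty$.

Let $A$ be $\Sp_p$-reducible, and use a fundamental symmetry that commutes with the Cayley transform $U_0$ of $A_0$. Then $U_0$ is a Hilbert space unitary. So $\varepsilon_n\le s_n(U-U_0)$, and $(G_p)$ follows.

Conversely, assume $(G_p)$ for $J$, and let $U=U_0|U|$ be the polar decomposition. Since $JUJ=(U^*)^{-1}=U_0|U|^{-1}$, its uniqueness gives $JU_0J=U_0$ and $J|U|J=|U|^{-1}$. So $U_0$ is the Cayley transform of a fundamentally reducible relation, and $\log|U|$ is unitarily equivalent to $-\log|U|$. The positive part of $\log|U|$ has singular values $\varepsilon_n$. Hence $\log|U|\in\Sp_p$, and therefore $U-U_0=U_0(|U|-I)\in\Sp_p$.
\end{proof}

\begin{theorem}\label{Schatten}
For $f\in\Ms$ and $1\le p\le\infty$ the following are equivalent:
\begin{itemize}
\item[(A)] $f$ has a realization with an $\Sp_p$-reducible relation.
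\item[(B)] $f$ has a minimal realization with an $\Sp_p$-reducible relation $A$ and $\varrho(A)=\Omega(f)$.
\item[(C)] The characteristic $T$ satisfies $(G_p)$.
\end{itemize}
For $p=\infty$ these statements always hold. Conversely, every scalar function realized by an $\Sp_\infty$-reducible relation $A$ agrees with a function in $\Ms$ on the part of its domain that lies in $\varrho(A)$.
\end{theorem}
\begin{proof}
Clearly (B) implies (A). By Lemma \ref{Polar} and Theorem \ref{Main}(i), (A) implies (C). The model in Theorem \ref{Main}(ii) with $\psi(t)=\log(1+t)$ satisfies $\Phi(r,U)\le2T(r)+O(1)$, so (C) implies (B) by Lemma \ref{Polar}. Finally, if $A$ is $\Sp_\infty$-reducible, then Lemma \ref{Polar} and (S4) show that the right-hand side of \eqref{Disc} is meromorphic in $\D$. The last assertion follows by symmetry.
\end{proof}

\section{Examples}
\subsection{Entire functions}
Let $f$ be entire and real on $\R$, and let $\zeta_0=\ii$. By Theorem \ref{Schatten}, $f$ has a minimal $\Sp_\infty$-reducible model with $\varrho(A)=\C$. For $1<p<\infty$, a change of variables turns condition (C) into
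\[
\int_{\C^+}\log^+|f(\zeta)|\,\frac{(\im\zeta)^{p-2}}{|\zeta+\ii|^{2p}}\dd\alpha(\zeta)<\infty .
\]
So $\exp(\zeta^k)$, $k\in\mathbb N$, has an $\Sp_p$-reducible model exactly when $p>k$. The function $\exp(\exp\zeta)$ has none for any finite $p$.

\subsection{A function which requires the logarithmic term}
\begin{theorem}\label{Sharp}
There is a function $f\in\Ms$ with unbounded characteristic such that, for every realization and every fundamental symmetry,
\[
\limsup_{r\to1}\frac{\Phi(r,U)-T(r)}{\log T(r)}\ge\frac1{16}.
\]
\end{theorem}

The function will be a sum of rational blocks. Let $L\ge4$ be even and let $n$ be a power of two. Put
\[
R(z)=\sum_{j=1}^L\frac{(-1)^j}{1-\lambda_jz^n},\qquad \lambda_j=L^{L+1-j},\qquad \rho=L^{-1/n}.
\]
The outermost poles of $R$ lie on $|z|=\rho$. We have $R(z)=O(z^n)$ at $0$, and for fixed $L$, $R\to0$ locally uniformly in $\D$ as $n\to\infty$. Moreover, with an absolute constant $C_0$,
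\begin{equation}\label{Block}
T(r,R)\le N(r,R)+C_0,\qquad N(r,R)=\sum_j\log^+(\lambda_jr^n)\le L^2\log L .
\end{equation}
To see the first inequality, fix $r=|z|$. A term with $\lambda_jr^n\le\frac12$ differs from $(-1)^j$ by at most $2\lambda_jr^n$. A term with $\lambda_jr^n\ge2$ has modulus at most $2/(\lambda_jr^n)$. The signs alternate, so the sum of all these terms has modulus at most $4$. At most one term remains, and by Jensen's formula the mean of $\log^+$ of its modulus is at most $\log3$.

A \emph{triple} $(X,b,\ell)$ consists of a bounded operator on a Hilbert space, a vector and a bounded functional. It \emph{represents} the germ $\ell((I-zX)^{-1}b)$ at $0$, and its \emph{size} is $\max\{\|X\|,\|b\|,\|\ell\|\}$. For $1\le K\le\sqrt{L/2}$ we consider the condition
\begin{equation}\label{Tight}
\Phi(r,X)\le N(r,R)+\log K,\qquad 0<r\le\rho .
\end{equation}
We shall use the following result of Bhatia \cite{Bhatia}. For positive definite matrices $\Gamma,\Gamma'$ and every unitarily invariant norm,
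\begin{equation}\label{EMI}
|\!|\!|\log\Gamma-\log\Gamma'|\!|\!|\le|\!|\!|\log(\Gamma^{-1/2}\Gamma'\Gamma^{-1/2})|\!|\!| .
\end{equation}

\begin{lemma}\label{Core}
If $(X,b,\ell)$ represents $R$ and satisfies \eqref{Tight}, then $L\le e^2(2K)^8\|b\|^2\|\ell\|^2$.
\end{lemma}
\begin{proof}
Taking $r=\lambda_j^{-1/n}$ in \eqref{Tight} and using (S1), we get
\begin{equation}\label{Wedge}
\|\Lambda^{nj}X\|\le K\lambda_1\cdots\lambda_j,\qquad 1\le j\le L .
\end{equation}
In the first two steps we modify the triple, preserving \eqref{Wedge} and not increasing $\|b\|$ or $\|\ell\|$.

\emph{1. Reduction to finite dimension.}
For every polynomial $P$,
\[
\ell(P(X)b)=\frac1n\sum_j(-1)^j\sum_{\mu^n=\lambda_j}P(\mu).
\]
Let $\mathcal I\subset\C[t]$ be the ideal generated by $\prod_j(t^n-\lambda_j)$. Let $\mathcal H_1$ be the closure of $\{P(X)b:P\in\C[t]\}$, and let $\mathcal H_0$ be the closure of $\{P(X)b:P\in\mathcal I\}$. Both spaces are invariant under $X$, and $\ell$ vanishes on $\mathcal H_0$. If $P(X)b\in\mathcal H_0$, then $\ell(X^kP(X)b)=0$ for all $k$, which forces $P\in\mathcal I$. So $\mathcal H_1/\mathcal H_0$ is isomorphic to $\mathcal V=\C[t]/\mathcal I$. Passing to this quotient, we may assume that $X$ is multiplication by $t$ on $\mathcal V$, equipped with some inner product, and that $b=1$.

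\emph{2. Reduction to $n=1$.}
Let $(\tau P)(t)=P(e^{2\pi\ii/n}t)$. Then $\tau b=b$, $\ell\tau=\ell$ and $\tau X\tau^{-1}=e^{2\pi\ii/n}X$. So pulling back the inner product by $\tau$ preserves all our bounds.

The geometric mean of two inner products $\langle\cdot,\cdot\rangle$ and $\langle H\cdot,H\cdot\rangle$, where $H>0$, is $\langle H\cdot,\cdot\rangle$. It is symmetric in the two, as one sees in a basis orthogonal for both. If both satisfy our bounds, so does their mean. For \eqref{Wedge} this is Lemma \ref{Loewner} on exterior powers, and for $b$ and $\ell$ it is the Cauchy-Schwarz inequality. If an inner product is invariant under $\tau^{2s}$, then its mean with its pull-back by $\tau^s$ is invariant under $\tau^s$. Since $\tau^n=I$ and $n$ is a power of two, we may assume that $\tau$ is unitary.

The eigenspaces $\mathcal V_l$ of $\tau$, which are the images of $t^l\C[t^n]$ for $0\le l<n$, are then orthogonal, and $X$ permutes them cyclically. So $B=X^n|_{\mathcal V_0}$ satisfies
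\begin{equation}\label{WedgeB}
\|\Lambda^jB\|\le\prod_{l=0}^{n-1}\|\Lambda^j(X|_{\mathcal V_l})\|\le\|\Lambda^{nj}X\|\le K\lambda_1\cdots\lambda_j .
\end{equation}
Evaluation at $t^n=\lambda_1,\dots,\lambda_L$ identifies $\mathcal V_0$ with $\C^L$. In these coordinates $B=\operatorname{diag}(\lambda_j)$, the vector $b$ is $x=(1,\dots,1)^\top$, and $\ell$ is $y^*$ with $y_j=(-1)^j$. Let $\Gamma$ be the matrix of the inner product. Then
\begin{equation}\label{Norms}
\|b\|^2\ge x^*\Gamma x,\qquad\|\ell\|^2\ge y^*\Gamma^{-1}y .
\end{equation}

\emph{3. A determinant bound.}
Fix $1\le j<L$, and let $\Gamma_{11},\Gamma_{22}$ be the diagonal blocks of $\Gamma$ of sizes $j$ and $L-j$. Put $Y=\Lambda^jB/(\lambda_1\cdots\lambda_j)$. In terms of the singular values $s_i$ of $B$, the two largest singular values of $\Lambda^jB$ are $s_1\cdots s_j$ and $s_1\cdots s_{j-1}s_{j+1}$. So \eqref{WedgeB} gives
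\[
\|Y\|\le K,\qquad\|\Lambda^2Y\|=\frac{\|\Lambda^{j-1}B\|\,\|\Lambda^{j+1}B\|}{(\lambda_1\cdots\lambda_j)^2}\le\frac{K^2}L\le\frac12 .
\]
The eigenvalue $1$ of $Y$ is simple, with eigenvector $e_1\wedge\dots\wedge e_j$. With respect to its span and the orthogonal complement, $Y$ and the eigenprojection $\Pi$ have the form
\[
Y=\begin{pmatrix}1&\eta\\0&Y'\end{pmatrix},\qquad\Pi=\begin{pmatrix}1&\eta(I-Y')^{-1}\\0&0\end{pmatrix}.
\]
Here $\|Y'\|\le\|\Lambda^2Y\|\le\frac12$, and hence $\|\Pi\|\le2K$. On the other hand, $\Pi$ is the product of $e_1\wedge\dots\wedge e_j$ and the corresponding coordinate functional. So $\|\Pi\|^2=\det\Gamma_{11}\det(\Gamma^{-1})_{11}$, and Jacobi's identity yields
\begin{equation}\label{Det}
\frac{\det\Gamma_{11}\det\Gamma_{22}}{\det\Gamma}\le4K^2 .
\end{equation}

\emph{4. Testing against a Hilbert matrix.}
From now on, matrix norms refer to the standard inner product of $\C^L$. Let $\Sigma=I_j\oplus(-I_{L-j})$, $\Gamma'=\Sigma\Gamma\Sigma$ and $H=\log\Gamma$. Let $t_1\ge\dots\ge t_L$ be the singular values of $\frac12\log(\Gamma^{-1/2}\Gamma'\Gamma^{-1/2})$. We have $\frac12(\Gamma+\Gamma')=\Gamma_{11}\oplus\Gamma_{22}$ and $\det\Gamma'=\det\Gamma$. So the left-hand side of \eqref{Det} equals $\prod_i\cosh t_i$, and
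\[
\sum_i\log\cosh t_i\le2\log(2K).
\]

Let $W_j$ be the real symmetric matrix with entries
\[
W_j(i,k)=\frac{1-(-1)^{i-k}}{|i-k|}\quad\text{if }\min(i,k)\le j<\max(i,k),
\]
and zero otherwise. Its off-diagonal block is a submatrix of the Laurent matrix with symbol $\sum_{m\text{ odd}}\frac2me^{\ii m\theta}=\ii\pi\operatorname{sgn}\theta$, $|\theta|<\pi$. Hence $\|W_j\|\le\pi$. At most $2m$ non-zero entries have $|i-k|=m$, so
\[
\sum_is_i(W_j)^2\le8\sum_{m\text{ odd},\ 0<m<L}\frac1m\le8+4\log L .
\]

For $0\le u<1$, concavity of the logarithm gives
\[
\log\cosh t\ge ut-\tfrac{1+u}2\log(1+u)-\tfrac{1-u}2\log(1-u)\ge ut-u^2 .
\]
With $u=s/4$ this reads $ts\le4\log\cosh t+s^2/4$ for $0\le s\le\pi$. Note that $\Sigma W_j\Sigma=-W_j$ and $\Sigma H\Sigma=\log\Gamma'$. We apply von Neumann's trace inequality, and then \eqref{EMI} for the norm $\sum_is_i(\cdot)s_i(W_j)$:
\[
|\tr(HW_j)|=\tfrac12\bigl|\tr\bigl((H-\Sigma H\Sigma)W_j\bigr)\bigr|\le\sum_it_i\,s_i(W_j)\le8\log(2K)+2+\log L .
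\]

Finally, $\sum_{j=1}^{L-1}W_j=xx^*-yy^*$, since exactly $|i-k|$ values of $j$ separate $i$ from $k$. By \eqref{Norms} and Jensen's inequality,
\[
\|b\|^2\|\ell\|^2\ge(x^*e^Hx)(y^*e^{-H}y)\ge L^2\exp\Bigl(\frac1L\sum_{j=1}^{L-1}\tr(HW_j)\Bigr)\ge\frac L{e^2(2K)^8}.\qedhere
\]
\end{proof}

Finitely many Taylor coefficients already detect this obstruction.

\begin{lemma}\label{Finite}
Suppose that $e^2(2K)^8M^4<L$. Then there is $d\in\mathbb N$ such that no triple of size at most $M$ which satisfies \eqref{Tight} represents a germ of the form $R(z)+O(z^d)$.
\end{lemma}
\begin{proof}
Otherwise there is such a triple $(X_d,b_d,\ell_d)$ for every $d$. Let $(X,b,\ell)$ be their Hilbert space ultraproduct along a free ultrafilter. It has size at most $M$. It represents $R$, because $\ell(X^kb)=\lim_d\ell_d(X_d^kb_d)$. Gram determinants pass to the limit, so (S1) gives $\|\Lambda^kX\|\le\lim_d\|\Lambda^kX_d\|$ for all $k$. Thus $X$ satisfies \eqref{Tight}, contradicting Lemma \ref{Core}.
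\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
We choose blocks $R_m$, with parameters $L_m,n_m,\rho_m$, and integers $d_m$ inductively. Let $G_m=\sum_{i<m}R_i$. This is a linear combination of functions $(1-\mu z)^{-1}$, so $-G_m$ is represented by a finite-dimensional triple $(X_m,b_m,\ell_m)$. Let $C_m\ge m$ be an upper bound for its size, for $\Phi(1,X_m)$ and for $\sup_{r<1}T(r,G_m)$. Choose an even $L_m$ with $\log L_m\ge16mC_m$, and put $K_m=L_m^{1/8}/(4C_m)$. Then
\[
1\le K_m\le\sqrt{L_m/2},\qquad e^2(2K_m)^8(2C_m)^4<L_m,\qquad\log K_m=\bigl(\tfrac18-o(1)\bigr)\log L_m .
\]
Choose a power of two $n_m$ which exceeds $d_1,\dots,d_{m-1}$ and is so large that
\[
|R_m(z)|\le2^{-m}\quad\text{for }|z|\le\max\{1-1/m,\rho_1,\dots,\rho_{m-1}\}.
\]
Let $d_m$ be given by Lemma \ref{Finite} for $R_m$, $K_m$ and $M=2C_m$.

The sum $F=\sum_mR_m$ is meromorphic in $\D$ with $F(0)=0$, and it defines a function $f\in\Ms$. Different blocks have different poles, so $T(\rho_m)\ge N(\rho_m,R_m)\to\infty$. On $|z|\le\rho_m$ the tail $\sum_{i>m}R_i$ is holomorphic and bounded by $1$. By \eqref{Block},
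\begin{equation}\label{TBound}
T(r)\le N(r,R_m)+C_m+O(1),\qquad r\le\rho_m,
\end{equation}
uniformly in $m$.

Suppose that the assertion fails for some realization and fundamental symmetry. Then there is $\theta\in(0,\frac1{16})$ with $\Phi(r,U)\le T(r)+\theta\log(1+T(r))+O(1)$. By \eqref{Disc}, the triple $(U,\gamma,\ii[\,\cdot\,,\gamma])$ represents $F$. Its direct sum with $(X_m,b_m,\ell_m)$ represents $F-G_m=R_m+O(z^{d_m})$, and has size at most $2C_m$ for large $m$. By (S2), \eqref{Block} and \eqref{TBound}, for $r\le\rho_m$,
\begin{align*}
\Phi(r,U\oplus X_m)-N(r,R_m)&\le2C_m+\theta\log\bigl(L_m^2\log L_m+C_m+O(1)\bigr)+O(1)\\
&=(2\theta+o(1))\log L_m .
\end{align*}
Since $2\theta<\frac18$, this is at most $\log K_m$ for large $m$. This contradicts the choice of $d_m$.
\end{proof}

\end{document}
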